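\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Rational points in self-affine sets and periodic orbits]{Rational points in self-affine sets and equidistribution of periodic orbits of toral endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an expanding integer $d\times d$ matrix $M$ and a finite set $A\subset\Q^d$, let
$$K(M,A)=\bigg\{\sum_{i=1}^\infty M^{-i}a_i: a_i\in A\bigg\}.$$
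Let $p\ge2$ be coprime to $\det M$. We prove that $K(M,A)$ meets all translates of $\Z[1/p]^d$ in a uniformly bounded number of points if and only if it contains no line segment. It has empty interior if and only if its points in $\Z[1/p]^d$ lie on finitely many hyperplanes. In the absence of segments, every rational point with denominator $u$ has a coding of period $u^{o(1)}$. The corresponding statements hold for Cantor sets with a Pisot base.

These results come from two theorems on toral endomorphisms. The first is a theorem of Manin--Mumford type for closed invariant sets. The second says that, for a totally irreducible endomorphism, periodic orbits with arbitrary denominator $q$ and period at least $q^\ep$ equidistribute as $q\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational points in self-affine sets}

We write $\N=\{1,2,\ldots\}$, $\T^d=\R^d/\Z^d$ and $e(x)=e^{2\pi\mathrm{i}x}$. The symbols $\#F$ and $\E_{x\in F}$ stand for the cardinality of a finite set $F$ and the average over it. Line segments have positive length.

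Let $M$ be an integer $d\times d$ matrix which is \emph{expanding}, that is, all its eigenvalues have modulus greater than one. A nonempty finite set $A\subset\Q^d$ determines the \emph{self-affine set}
\[
K(M,A)=\bigg\{\sum_{i=1}^\infty M^{-i}a_i: a_i\in A\ \ \forall i\in\N\bigg\}.
\]
We call $(a_i)$ a \emph{coding} of the point $\sum M^{-i}a_i$. No separation condition is imposed. The \emph{denominator} of $x\in\Q^d$ is the least $u\in\N$ with $ux\in\Z^d$. For an integer $p\ge 2$ put $D_p=\Z[1/p]$.

The arithmetic of rational points in such sets has been studied since Mahler's questions on the Cantor set \cite{Mahler}. For missing digit sets on the line, finiteness of the intersection with $D_p$ is treated in \cite{Schleischitz,Shparlinski}, and that of the intersection with a translate of $D_p$ in \cite{JKLW}. Kong, Li and Wang \cite{KLW} allowed all rational digit sets. For an integer base $b\ge3$ coprime to $p$, they proved that $D_p\cap K(b,A)$ is finite exactly when $K(b,A)$ has empty interior. Under the extra assumption $\#(A-A)<b$ they obtained a bound uniform over all translates of $D_p$. Wu \cite{Wu} and Li, Wang and Zhao \cite{LWZ} proved finiteness results for self-similar sets in the complex plane, under restrictions on the dimension.

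The method of \cite{KLW,LWZ} rests on the fact that a rational point with denominator $u$, in a set of dimension $s$, has period at most about $u^s$. When $s\ge1$ this is in general too weak, since the period modulo $u=p^n$ is only $O(u)$. Our first result shows that in $\R^d$ the deciding property is geometric, and the dimension plays no role.

\begin{theorem}\label{thm:segment}
Let $M$ and $A$ be as above, and let $p\ge2$ satisfy $\gcd(p,\det M)=1$. Then the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $K(M,A)$ contains no line segment;
\item $(D_p^d+\alpha)\cap K(M,A)$ is finite for every $\alpha\in\R^d$;
\item $\sup_{\alpha\in\R^d}\#\big((D_p^d+\alpha)\cap K(M,A)\big)<+\infty$.
\end{enumerate}
\end{theorem}

When segments are present, the points of $D_p^d$ still detect the interior.

\begin{theorem}\label{thm:interior}
Under the assumptions of Theorem \ref{thm:segment}, the set $K(M,A)$ has empty interior if and only if $D_p^d\cap K(M,A)$ is contained in finitely many affine hyperplanes.
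\end{theorem}

\begin{remark}
For $d=1$, Theorem \ref{thm:interior} is the criterion of \cite{KLW}, and Theorem \ref{thm:segment} extends their uniform bound to every $K(b,A)$ with empty interior. For $\#A=|\det M|$, Theorem \ref{thm:interior} is an arithmetic characterization of self-affine tiles with rational digits.
\end{remark}

Working in higher dimensions also gives results on the line. A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than one. For a nonempty finite set $A\subset\Q(\beta)$ let $K(\beta,A)=\{\sum_{i\ge1}a_i\beta^{-i}:a_i\in A\}$.

\begin{theorem}\label{thm:pisot}
Let $\beta$ be a Pisot number, and let $p\ge2$ be coprime to the norm of $\beta$. Then $K(\beta,A)$ has empty interior if and only if
\[
\sup_{\alpha\in\R}\#\big((D_p+\alpha)\cap K(\beta,A)\big)<+\infty.
\]
\end{theorem}

Next we drop all restrictions on the denominators, and replace the period bound $u^s$ by $u^\ep$.

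\begin{theorem}\label{thm:period}
Let $K$ be a set $K(M,A)$ without line segments, or a set $K(\beta,A)$ with $\beta$ Pisot and with empty interior. Let $\ep>0$.
\begin{enumerate}[{\rm(i)}]
\item There is $C>0$ such that each rational point of $K$ with denominator $u$ has an eventually periodic coding of period at most $Cu^\ep$.
\item The denominators of the rational points of $K$ form a set of density zero, which contains $O(n^\ep)$ primes up to $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in (i) cannot be lowered to a power of $\log u$. If $\ell_1,\ldots,\ell_r$ are the first $r$ primes, then $\sum_{i=1}^r 2\cdot3^{i-1}/(3^{r\ell_i}-1)$ lies in the middle-third Cantor set. Its period is $r\ell_1\cdots\ell_r$, while $\log u=O(r^3\log r)$. So the period exceeds $\exp((\log u)^{1/3})$ for large $r$.
\end{remark}

\subsection{Periodic points of toral endomorphisms}

Now let $M$ be any integer $d\times d$ matrix with $\det M\ne0$, acting on $\T^d$. For a periodic point $x$, let $\mu_x$ be the uniform probability measure on its orbit. The \emph{order} of $x$ is its order in the group $\T^d$. A \emph{subtorus} is a closed connected subgroup $T$, and it is \emph{periodic} if $M^kT=T$ for some $k\in\N$. We call $M$ \emph{totally irreducible} if all its powers have irreducible characteristic polynomial over $\Q$. In that case $\{0\}$ and $\T^d$ are the only periodic subtori.

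A long periodic orbit can be very badly distributed, as the rational points of Cantor sets show. For periodic torus orbits on arithmetic homogeneous spaces, Einsiedler, Lindenstrauss, Michel and Venkatesh \cite[\S1.6]{ELMV} conjectured that this stops once the volume of the orbit is at least a fixed power of its discriminant. Their model \cite[\S1.7]{ELMV} is the circle, with period and order in place of volume and discriminant. There the statement is due to Bourgain, Glibichuk and Konyagin \cite{BGK} for prime order, and to Bourgain \cite{Bourgain05} for arbitrary order. We prove it for tori of every dimension.

\begin{theorem}\label{thm:orbits}
Let $\ep>0$, and let $x_n\in\T^d$ be a periodic point of finite order $q_n\to\infty$ and period at least $q_n^\ep$. Then each weak limit of $(\mu_{x_n})$ is an average of finitely many probability measures, each invariant under translation by a nonzero periodic subtorus. In particular, if $M$ is totally irreducible, then $\mu_{x_n}$ converges to the Haar measure.
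\end{theorem}

\begin{corollary}\label{cor:density}
Let $M\neq\pm I$ be totally irreducible, and let $\mathcal U$ be a weak neighbourhood of the Haar measure. The orders of the periodic points $x$ with $\mu_x\notin\mathcal U$ form a set of density zero.
\end{corollary}

The Fourier coefficients of $\mu_x$ are exponential sums along linear recurrences modulo $q$. Korobov's classical estimate requires a period larger than $q^{d/2}$; see \cite{OSV} for this and for improvements over finite fields. M\'erai and Shparlinski \cite{MS} treated powers of a fixed prime. Bourgain \cite{Bourgain07} estimated sums over subgroups of finite commutative rings under non-concentration hypotheses, which a general modulus need not satisfy. Tang and Zhang \cite{TZ} obtained character sum bounds modulo powers of prime ideals, and bounded generation modulo all ideals. For integer bases on the line, Theorem \ref{thm:period} can already be deduced from \cite{Bourgain05}.

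Let $\Gamma_p=D_p^d/\Z^d$. Our last theorem has the shape of the Manin--Mumford theorem for tori, with an invariant set in place of a subvariety.

\begin{theorem}\label{thm:MM}
Suppose that no eigenvalue of $M$ is a root of unity and that $\gcd(p,\det M)=1$. Let $X\subset\T^d$ be closed with $MX\subset X$.
\begin{enumerate}[{\rm(i)}]
\item The set $X\cap\Gamma_p$ is covered by finitely many cosets $x+T$ contained in $X$, where $x\in\Gamma_p$ and $T$ is a periodic subtorus, possibly zero.
\item If $X$ contains no translate of a nonzero periodic subtorus, then
$$\sup_{\alpha\in\T^d}\#\big((\Gamma_p+\alpha)\cap X\big)<+\infty.$$
\end{enumerate}
\end{theorem}

Section \ref{sec:sums} contains the exponential sum estimate on which everything rests. We prove Theorems \ref{thm:orbits} and \ref{thm:MM} in Section \ref{sec:torus}, and the results on self-affine and Pisot sets in Section \ref{sec:fractal}.

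\section{Exponential sums along linear recurrences of long period}\label{sec:sums}

A monic polynomial $f\in\Z[Z]$ is \emph{non-degenerate} if $f(0)\ne0$ and no quotient of two distinct roots is a root of unity. Repeated roots are allowed. Let $\sigma$ be the shift on sequences $\mathbf s=(s_t)_{t\ge0}$. The aim of this section is the following estimate.

\begin{theorem}\label{thm:sum}
Let $f$ be non-degenerate of degree $d$, and let $\ep,\eta>0$. If $q$ is large enough, then every periodic sequence $\mathbf s$ in $q^{-1}\Z/\Z$ with $f(\sigma)\mathbf s=0$ and least period $\tau\ge q^\ep$ satisfies
\[
\bigg|\frac1\tau\sum_{t=0}^{\tau-1}e(s_t)\bigg|\le\eta.
\]
\end{theorem}

\begin{remark}
Unlike in \cite{Bourgain05}, a power saving is impossible. Take $q=2^k-1$ with $k$ prime, $s_t=t(2^t-1)/q$ and $f=(Z-1)^2(Z-2)^2$. The period is at least $q$, and the average equals $1/k$.
\end{remark}

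The idea is to difference along suitable subgroups of the period, so that all but boundedly many primes of the modulus disappear. We first treat the rings that remain. All rings are commutative with identity, and subrings contain the identity.

The next proposition is a form of Bourgain's estimate \cite{Bourgain07}. We give a proof of the version we need. It combines the ratio argument of Glibichuk and Konyagin \cite{GK} with the flattening method of \cite{BGK}; compare also \cite{Tao}. We use three facts about nonempty finite subsets of an abelian group, in which $\Delta\ge2$ (see \cite[Chapters 2 and 6]{TV}).
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $b_1+b_2=b_3+b_4$ has at least $(\#B)^3/\Delta$ solutions in $B$, then some $U\subset B$ has $\#U\ge\Delta^{-O(1)}\#B$ and $\#(U+U)\le\Delta^{O(1)}\#U$.
\item (Pl\"unnecke--Ruzsa) If $\#(U+U)\le\Delta\#U$, then the iterated sumsets satisfy $\#(kU-lU)\le\Delta^{k+l}\#U$.
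\item (Ruzsa covering) If $\#(U+V)\le\Delta\#V$, then $U$ is covered by at most $\Delta$ translates of $V-V$.
\end{itemize}

\begin{proposition}\label{prop:ring}
For $d\in\N$ and $0<\gamma<1$ there are $\delta>0$ and $n_0$ with the following property. Let $S$ be a ring with $n\ge n_0$ elements whose additive group is generated by $d$ elements. Let $H\le S^\times$ satisfy
\begin{enumerate}[{\rm(a)}]
\item the image of $H$ in each residue field of $S$ has at least $n^\gamma$ elements;
\item $\#(H\cap S')\le n^{-\gamma}\#H$ for each proper subring $S'$.
\end{enumerate}
Then $|\E_{h\in H}\chi(h)|\le n^{-\delta}$ for every nontrivial additive character $\chi$ of $S$.
\end{proposition}

\begin{proof}
Implied constants depend only on $d$ and $\gamma$. By (a), the ring $S$ has at most $1/\gamma$ maximal ideals, and each prime divisor of $n$ is at least $n^{\gamma/d}$. So a strictly increasing chain of additive subgroups has at most $d/\gamma$ steps.

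\emph{Step 1.} For $E\subset H$ let $E_k$ be the set of sums of at most $k$ terms, each of which is, up to sign, a product of at most $k$ elements of $E$. The empty product is allowed. We claim that for some $k=O(1)$,
\begin{equation}\label{eq:generate}
\#E\ge n^{-\gamma/2}\#H\quad\Longrightarrow\quad \#E_k\ge n^{1-\gamma/4}.
\end{equation}
By (b), the set $E$ generates the ring $S$. By the bound on chains, the products of at most $d/\gamma$ elements of $E$ generate $S$ additively. For each $h\in H$ there are at most $\gamma^{-1}n^{-\gamma}\#H$ elements $h'\in H$ such that $h-h'$ is not a unit. Hence we can greedily choose $Y\subset E$ with $\#Y=\lceil n^{\gamma/10}\rceil$ whose distinct elements differ by units.

Given $j$, put
\[
Q=\bigg\{\frac{x_0-x_1}{y_0-y_1}:x_0,x_1\in E_j,\ y_0\ne y_1\in Y\bigg\}.
\]
If $Q=S$, then $\#E_{2j}\ge n/(\#Y)^2\ge n^{1-\gamma/4}$. Otherwise $Q$ is not stable under adding all the additive generators above. So some $\xi=(x_0-x_1)/(y_0-y_1)+g$ lies outside $Q$, where $g$ is a product of at most $d/\gamma$ elements of $E$. Then the map
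\[
(x,y)\mapsto (y_0-y_1)(x+\xi y)=(y_0-y_1)(x+gy)+(x_0-x_1)y
\]
is injective on $E_j\times Y$. Thus $\#E_{j'}\ge\#E_j\cdot\#Y$, with $j'$ depending only on $j,d,\gamma$. This alternative occurs at most $10/\gamma$ times in succession, and (\ref{eq:generate}) follows.

\emph{Step 2.} Let $\nu$ be the uniform probability measure on $H$, and let $\mu$ be an additive convolution power of $\nu$. Then $\mu$ is invariant under multiplication by $H$, and it gives mass at most $n^{-\gamma}$ to each coset of a maximal ideal. Put $m=\|\mu\|_2^{-2}$, where $\|\mu\|_2^2=\sum_x\mu(x)^2$. We claim that for some $\kappa=\kappa(d,\gamma)>0$,
\begin{equation}\label{eq:flatten}
m\le n^{1-\gamma/2}\quad\Longrightarrow\quad\|\mu*\mu\|_2\le n^{-\kappa}\|\mu\|_2.
\end{equation}
Suppose this fails, and put $\Delta=n^\kappa$. Split $\mu=\mu_0+\mu_1+\mu_2$, where $\mu_0$ is the restriction to the $H$-invariant set
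\[
B=\big\{x:(10\Delta)^{-2}\le m\mu(x)\le10\Delta\big\},
\]
and $\mu_1$, $\mu_2$ carry the larger and the smaller values. Then $\|\mu_1\|_1\le1/(10\Delta)$ and $\|\mu_2\|_2\le\|\mu\|_2/(10\Delta)$. Young's inequality gives $\|\mu_0*\mu_0\|_2\ge\|\mu\|_2/(2\Delta)$. So $B$ has at least $\Delta^{-O(1)}m^3$ additive quadruples, and $\Delta^{-O(1)}m\le\#B\le\Delta^{O(1)}m$. Take $U\subset B$ from the Balog--Szemer\'edi--Gowers theorem. For each maximal ideal $\mathfrak m$ and each $x\in S$ we have
\begin{equation}\label{eq:coset}
\#\big(U\cap(x+\mathfrak m)\big)\le\Delta^{O(1)}n^{-\gamma}\#U.
\end{equation}

All the sets $hU$ lie in $B$, so $\E_{h\in H}\#(U\cap hU)\ge(\#U)^2/\#B$ by the Cauchy--Schwarz inequality. Therefore
\[
E=\big\{h\in H:\#(U\cap hU)\ge(\#U)^2/(2\#B)\big\}
\]
has at least $\Delta^{-O(1)}\#H$ elements. For small $\kappa$, (\ref{eq:generate}) applies to it.

Call $\xi\in S$ \emph{good} if $\xi U$ is covered by $\Delta^{O(1)}$ translates of $U-U$. The identity is good. So is each $h\in E$, by Ruzsa covering applied to $hU$ and $U\cap hU$. Also $2U-2U$ is covered by $\Delta^{O(1)}$ translates of $U-U$, by the Pl\"unnecke--Ruzsa inequality and covering. It follows that negatives, sums and products of good elements are good, with a larger exponent. Hence all $\xi\in E_k$ satisfy $\#(U+\xi U)\le\Delta^{O(1)}\#U$.

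For such $\xi$, the Cauchy--Schwarz inequality shows that
\[
x_1-x_2=\xi(x_3-x_4)
\]
has at least $\Delta^{-O(1)}(\#U)^3$ solutions in $U$. By (\ref{eq:coset}), if $\kappa$ is small then $x_3-x_4$ is a unit for at least half of them. Each of these solutions determines $\xi$. Thus
\[
n^{1-\gamma/4}\le\#E_k\le\Delta^{O(1)}\#U\le\Delta^{O(1)}n^{1-\gamma/2},
\]
which is false for small $\kappa$. This proves (\ref{eq:flatten}).

\emph{Step 3.} Iterating (\ref{eq:flatten}), we find $w=O(1)$ with $\|\nu^{*w}\|_2^2\le n^{-1+\gamma/2}$. The largest ideal in $\ker\chi$ lies in a maximal ideal. So by (a) there are at least $n^\gamma$ distinct characters $x\mapsto\chi(hx)$ with $h\in H$, and they all have the same average over $H$. Parseval's identity gives
$$n^\gamma\,|\E_{h\in H}\chi(h)|^{2w}\le n\|\nu^{*w}\|_2^2\le n^{\gamma/2},$$
as required.
\end{proof}

The next lemma deals with the primes that divide both the modulus and the period.

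\begin{lemma}\label{lem:nil}
Let $\ell$ be a prime, and let $S$ be a finite ring of $\ell$-power order, generated additively by $d$ elements. Suppose that $b\in S$ satisfies $b^{\ell^k}=1$, where $\ell^k$ is sufficiently large in terms of $d$. Then $h=b^{\ell^{\lfloor k/2\rfloor}}$ satisfies $(h-1)^{d+3}=0$.
\end{lemma}

\begin{proof}
The element $b-1$ is nilpotent in $S/\ell S$, an algebra of dimension at most $d$. So $(b-1)^d\in\ell S$. Put $z=h-1$, which is nilpotent.

If $k=1$, then $h=b$ and we may assume $\ell\ge d+2$. Thus $z^\ell\in\ell z^2S$, and $0=(1+z)^\ell-1$ equals $\ell z$ times a unit. Hence $\ell z=0$ and $z^{d+1}=0$.

Let $k\ge2$. If $\ell>\max\{d,2\}$, then $b^\ell\in1+\ell S$, so $z\in\ell^{\lfloor k/2\rfloor}S$. Otherwise $k$ is large and $b^{\ell^d}\in1+\ell S$, so $z\in\ell^{\lfloor k/2\rfloor-d+1}S$. In both cases $z\in\ell^jS$ with $j\ge k/3$ and $\ell^j>2$. For any $y\in\ell^jS$, the binomial theorem shows that $(1+y)^\ell-1$ is $\ell y$ times a unit. Applying this $k$ times to $h^{\ell^k}=1$ gives $\ell^kz=0$. Therefore $z^4\in\ell^{3j}zS=\{0\}$.
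\end{proof}

For the rest of this section we assume that Theorem \ref{thm:sum} fails for some $f,\ep,\eta$, and we fix a sequence of counterexamples with $q\to\infty$. All objects depend on the index of this sequence, which we suppress. The symbols $O$, $o$, $\gg$ and $\to$ refer to it, and we pass to subsequences freely.

Let $J=\{g\in\Z[Z]:g(\sigma)\mathbf s=0\}$ and $R=\Z[Z]/J$. Since $f,q\in J$, the ring $R$ is generated additively by $d$ elements, and
\begin{equation}\label{eq:size}
\log\#R\le C\log\tau,\qquad C=d/\ep.
\end{equation}
The image $\theta$ of $Z$ generates a cyclic group $G\le R^\times$ of order $\tau$. The formula $\psi(g)=e((g(\sigma)\mathbf s)_0)$ defines an additive character of $R$. By the definition of $J$, its kernel contains no nonzero ideal. For $y\in R$ put
\[
\phi(y)=\E_{g\in G}\psi(gy),\qquad \omega(y)=\frac{\#\{g\in G:\psi(gy)=1\}}{\#G}.
\]
Our assumption is that $|\phi(1)|>\eta$.

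\begin{lemma}\label{lem:zeros}
If the additive order of $y\in R$ tends to infinity, then $\omega(y)\to0$.
\end{lemma}

\begin{proof}
Suppose that $\omega(y)\gg1$ along a subsequence. Szemer\'edi's theorem \cite{Szemeredi} says that a subset of fixed positive density in a long enough interval contains a $d$-term progression. So there are $t$ and $1\le k=O(1)$ with $\psi(\theta^{t+jk}y)=1$ for $0\le j<d$.

The elements $1,Z^k,\ldots,Z^{(d-1)k}$ are linearly independent modulo $f$. Indeed, if $f$ divides $P(Z^k)$, then for each root $\lambda$ of $f$ the polynomial $P$ vanishes at $\lambda^k$ to at least the multiplicity of $\lambda$. The numbers $\lambda^k$ are distinct, so $P=0$ or $\deg P\ge d$.

Thus these elements span a subgroup of finite index $D=O(1)$ in $\Z[Z]/(f)$. Then $\psi$ is trivial on the ideal $DyR$. Hence $Dy=0$, a contradiction.
\end{proof}

Write $R=\prod_iR_i$ as a product of local rings, and let $p_i$ be the residue characteristic of $R_i$. For a set $I$ of indices, we regard $R_I=\prod_{i\in I}R_i$ both as a quotient and as an ideal of $R$. Put $r=d+3$. The following lemma is the key step.

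\begin{lemma}\label{lem:select}
Along a subsequence, one of the following holds.
\begin{enumerate}[{\rm(A)}]
\item There is $h\in G$, of order tending to infinity, with $(h-1)^r=0$.
\item There are $L\to\infty$, a nonempty set $I$ with $\log\#R_I=O(L)$, and subgroups $H_1,\ldots,H_r$ of $G$ with these properties. The image of each $H_j$ in each residue field of $R_I$ has order at least $e^{cL}$, for a constant $c>0$, and
$$(h_1-1)\cdots(h_r-1)\in R_I\quad\text{for all }h_1\in H_1,\ldots,h_r\in H_r.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\prod_\ell\ell^{k_\ell}$, and give each prime $\ell\mid\tau$ the weight $w(\ell)=k_\ell\log\ell$. The weight of a set of primes is the sum of the weights of its elements. Let $\tau_i$ be the order of $\theta$ in $R_i$, so that $\tau$ is the least common multiple of the $\tau_i$. Let $v_\ell$ denote the $\ell$-adic valuation.

\emph{Step 1: primes that act on few factors.} Let $m_\ell$ be the number of $i$ with $v_\ell(\tau_i)>k_\ell/2$. By (\ref{eq:size}),
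\[
\sum_\ell m_\ell w(\ell)\le2\sum_i\log\tau_i\le2C\log\tau.
\]
So with $m=\lceil4C\rceil$, the set $W=\{\ell:m_\ell\le m\}$ has weight at least $\frac12\log\tau$.

Let $\ell\in W$. At most $m$ of the values $v_\ell(\tau_i)$ exceed $\lfloor k_\ell/2\rfloor$, and the largest is $k_\ell$. Hence there is an integer $a_\ell$ with $\lfloor k_\ell/2\rfloor\le a_\ell<k_\ell$ such that every $i$ satisfies
\[
v_\ell(\tau_i)\le a_\ell\qquad\text{or}\qquad v_\ell(\tau_i)\ge a_\ell+k_\ell/(2m).
\]
Let $N(\ell)$ be the set of indices of the second kind, so that $1\le\#N(\ell)\le m$. Put $W_i=\{\ell\in W:i\in N(\ell)\}$, and note that $w(W_i)\le2\log\#R_i$.

For $P\subset W$ let $G_P\le G$ be the subgroup of order $\prod_{\ell\in P}\ell^{k_\ell-a_\ell}$. The units of $R_i$ that reduce to $1$ form a $p_i$-group. Therefore:
\begin{enumerate}[{\rm(1)}]
\item if $P\cap W_i=\emptyset$, then $G_P$ has trivial image in $R_i^\times$;
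\item if $P\subset W_i$ and $p_i\notin P$, then the image of $G_P$ in the residue field of $R_i$ has order at least $e^{w(P)/(2m)}$.
\end{enumerate}

\emph{Step 2: the scale $L$.} Choose $W'\subset W$ to maximize
\[
w(W')-\frac1{4C}\sum_{i:\,W_i\cap W'\ne\emptyset}\log\#R_i.
\]
Comparison with $W$ gives $w(W')\ge\frac14\log\tau$. Comparison with $W'\setminus W_i$ gives
\begin{equation}\label{eq:core}
w(W'\cap W_i)\ge\frac1{4C}\log\#R_i\quad\text{whenever }W'\cap W_i\ne\emptyset.
\end{equation}
Let $L$ be the largest value of $\log\#R_i$ among these indices. Each $\ell\in W'$ has $\ell^{k_\ell}\mid\tau_i$ for some $i\in N(\ell)$, and so $\ell^{k_\ell}\le e^L$. Since $w(W')\to\infty$, we get $L\to\infty$.

\emph{Step 3: one heavy prime.} Suppose that along a subsequence some $\ell\in W'$ has $w(\ell)\gg L$. Let $h$ generate $G_{\{\ell\}}$, whose order tends to infinity. Put $I=\{i\in N(\ell):p_i\ne\ell\}$. By (1) and Lemma \ref{lem:nil}, we have $(h-1)^r=0$ in $R_i$ for every $i\notin I$. If $I$ is empty, this is (A). Otherwise (B) holds with all $H_j=G_{\{\ell\}}$, by (2) and because $h-1$ divides each $h_j-1$.

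\emph{Step 4: no heavy prime.} Suppose now that $\max_{\ell\in W'}w(\ell)=o(L)$. For a nonempty set $I$ put $P(I)=W'\cap\bigcap_{i\in I}W_i$. Let $s$ be the largest integer such that, along some subsequence, there are sets $I$ with $\#I=s$ and $w(P(I))\gg L$. We have $s\ge1$ by (\ref{eq:core}), and $s\le m$. Fix such a subsequence and such sets $I$. Then $\log\#R_I\le mL$.

Put $P=P(I)\setminus\{p_i:i\in I\}$. Then $L\ll w(P)\le2L$. By the maximality of $s$,
\begin{equation}\label{eq:thin}
w(P\cap W_i)=o(L)\quad\text{uniformly for }i\notin I.
\end{equation}
Colour the indices outside $I$ independently and uniformly with the colours $1$ and $2$. Let $P_j$ consist of those $\ell\in P$ for which all indices in $N(\ell)\setminus I$ have colour $j$.

If $\ell,\ell'\in P$ and $N(\ell)\cap N(\ell')=I$, then $(\ell,\ell')\in P_1\times P_2$ with probability at least $4^{-m}$. For fixed $\ell$, the remaining primes $\ell'\in P$ have total weight $o(L)$ by (\ref{eq:thin}). So $w(P_1)w(P_2)$ has expectation $\gg L^2$. As both factors are at most $2L$, some colouring gives $w(P_1)\gg L$ and $w(P_2)\gg L$.

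For $i\notin I$, the set $W_i$ is disjoint from $P_1$ or from $P_2$, according to the colour of $i$. By (1) and (2), alternative (B) holds with $H_1=G_{P_1}$ and $H_2=\cdots=H_r=G_{P_2}$.
\end{proof}

With Proposition \ref{prop:ring} and Lemmas \ref{lem:zeros} and \ref{lem:select} at hand, we can finish the proof.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Suppose first that (A) holds, and put $z=h-1$. If $mz=0$ with $m\in\N$, then $h^{m\cdot r!}=1$ by the binomial theorem. So the additive order of $z$ tends to infinity. For $g\in G$ we have
\[
\psi(gh^t)=\prod_{j<r}\psi(gz^j)^{\binom tj}=e(F_g(t)),
\]
where $F_g\in\Q[t]$ has degree less than $r$.

By Hua's estimate \cite{Hua}, the mean value of $e(F_g(t))$ is $O_r(D^{-1/(2r)})$, where $D$ is the least common denominator of the nonconstant coefficients. So there is $k=k(r,\eta)\in\N$ such that a mean value of modulus above $\eta/2$ forces $k(F_g(1)-F_g(0))\in\Z$. The latter says that $\psi(gkz)=1$. Averaging over $g$ and using Lemma \ref{lem:zeros}, we get
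$$|\phi(1)|\le\eta/2+\omega(kz)=\eta/2+o(1),$$
a contradiction.

Suppose now that (B) holds. For $H\le G$ and $y\in R$, the Cauchy--Schwarz inequality gives
\[
|\phi(y)|^2\le\E_{g\in G}\big|\E_{h\in H}\psi(ghy)\big|^2=\E_{h\in H}\phi\big((h-1)y\big).
\]
Applying this $r$ times, we obtain
\[
\eta^{2^r}\le\E_{h_1\in H_1}\cdots\E_{h_r\in H_r}\big|\phi\big((h_1-1)\cdots(h_r-1)\big)\big|.
\]
The product lies in $R_I$. It vanishes for a proportion $o(1)$ of the tuples, as one sees in a residue field of $R_I$. So it is enough to show that, along a subsequence, $\phi(y)\to0$ uniformly for $0\ne y\in R_I$.

The residue field of $R_i$ has at most $p_i^d$ elements, so $\log p_i\gg L$ for $i\in I$. Thus $\#R_I$ has $O(1)$ prime factors, counted with multiplicity. Consider all subsequences and all choices of subgroups $H$ of index $e^{o(L)}$ in the image of $H_1$ in $R_I^\times$. Let $S\subset R_I$ be the subring generated by $H$. Choose the subsequence and $H$ so that the number of prime factors of $\#S$ is constant and as small as possible.

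By minimality, $\log[H:H\cap S']\gg L$ uniformly over the proper subrings $S'$ of $S$. Every maximal ideal of $S$ is the restriction of a maximal ideal of $R_I$. So the image of $H$ in each residue field of $S$ has order at least $e^{(c-o(1))L}$. Since $\log\#S=O(L)$, Proposition \ref{prop:ring} applies with a fixed $\gamma$.

Let $0\ne y\in R_I$. The character $x\mapsto\psi(gyx)$ of $S$ is nontrivial whenever $\psi(gy)\ne1$. Hence
\[
|\phi(y)|\le\E_{g\in G}\big|\E_{h\in H}\psi(gyh)\big|\le(\#S)^{-\delta}+\omega(y).
\]
The additive order of $y$ is at least $\min_{i\in I}p_i$, which tends to infinity. By Lemma \ref{lem:zeros}, the right side tends to zero uniformly in $y$.
\end{proof}

\section{Periodic points in closed invariant sets}\label{sec:torus}

In this section we prove Theorems \ref{thm:orbits} and \ref{thm:MM} and Corollary \ref{cor:density}.

Let $k$ be a common multiple of the orders of all roots of unity that are quotients of eigenvalues of $M$. Then $M^k$ has a non-degenerate characteristic polynomial. The measure $\mu_x$ is the average of the images, under $I,M,\ldots,M^{k-1}$, of the uniform measure on the $M^k$-orbit of $x$. Passing to $M^k$ divides periods by at most $k$ and does not change the periodic subtori. So in proving the two theorems we assume that the characteristic polynomial $f$ of $M$ is non-degenerate.

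For $h\in\Z^d$ and a measure $\mu$ on $\T^d$ put $\widehat\mu(h)=\int e(\langle h,y\rangle)\,\mathrm d\mu(y)$. For a periodic point $x$ put
\[
\mathbf s_h(x)=\big(\langle h,M^tx\rangle\big)_{t\ge0}.
\]
This periodic sequence in $\T$ is additive in $h$ and in $x$, and it is annihilated by $f(\sigma)$. The average in Theorem \ref{thm:sum} for this sequence is $\widehat{\mu_x}(h)$. We record two simple facts.
\begin{itemize}
\item For $m\in\N$, at most $m^d$ sequences in $\T$ are annihilated by both $f(\sigma)$ and $m$.
\item Let $\Lambda\le\Z^d$ be stable under the transpose of $M$. Let $T_\Lambda$ be the image in $\T^d$ of the orthogonal complement of $\Lambda$ in $\R^d$. Then $T_\Lambda$ is a subtorus with $MT_\Lambda=T_\Lambda$. A measure $\mu$ is invariant under translation by $T_\Lambda$ if $\widehat\mu(h)=0$ for all $h\notin\Q\Lambda$.
\end{itemize}
Applying the transpose of $M$ to $h$ shifts the sequence $\mathbf s_h(x)$. For this reason each group $\Lambda$ below is stable under the transpose.

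\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Assume that $\mu_{x_n}\to\mu$. Let $\tau_n(h)$ be the least period of $\mathbf s_h(x_n)$. After passing to a subsequence, the limit
\[
\kappa(h)=\lim_{n\to\infty}\frac{\log\tau_n(h)}{\log q_n}\in[0,d]
\]
exists for all $h\in\Z^d$. The set $\Lambda=\{h:\kappa(h)=0\}$ is a subgroup. It is proper, because the period of $x_n$ is the least common multiple of the numbers $\tau_n(h)$ over a basis of $\Z^d$.

Let $m\in\N$. The shifts of $\mathbf s_h(x_n)$ by multiples of $\tau_n(mh)$ differ by sequences annihilated by $m$. So $\tau_n(h)\le m^d\tau_n(mh)$. It follows that $\Lambda=\Z^d\cap\Q\Lambda$, and hence $T_\Lambda\ne\{0\}$.

For $h\notin\Lambda$, Theorem \ref{thm:sum} with exponent $\kappa(h)/2$ gives $\widehat\mu(h)=0$. Thus $\mu$ is invariant under $T_\Lambda$.
\end{proof}

We turn to Theorem \ref{thm:MM}. Since $\gcd(p,\det M)=1$, all points of $\Gamma_p$ are periodic.

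\begin{lemma}\label{lem:smooth}
Under the assumptions of Theorem \ref{thm:MM}, for each $\eta>0$ there is $q_0$ such that $|\widehat{\mu_y}(h)|\le\eta$ whenever $y\in\Gamma_p$, $h\in\Z^d$, and $\mathbf s_h(y)$ has additive order at least $q_0$.
\end{lemma}

\begin{proof}
Let $q$ be the additive order of $\mathbf s_h(y)$, and let $\tau$ be its least period. Then $q$ divides a power of $p$. It also divides the resultant of $f$ and $Z^\tau-1$, which is $\pm\prod_\lambda(\lambda^\tau-1)$, with $\lambda$ running over the eigenvalues of $M$.

Let $\ell\mid p$ be prime. Each $\lambda$ is an $\ell$-adic unit and is not a root of unity, so its $\ell$-adic logarithm is nonzero. If $v_\ell(\lambda^\tau-1)>1$, then $v_\ell(\lambda^\tau-1)=v_\ell(\tau)+v_\ell(\log\lambda)$. Thus $v_\ell(q)\le d\,v_\ell(\tau)+O(1)$, and $q=O(\tau^d)$, with constants depending only on $M$ and $p$. Now apply Theorem \ref{thm:sum} with $\ep=1/(2d)$.
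\end{proof}

For the orders in Lemma \ref{lem:smooth} the residue fields are bounded, so only alternative (A) of Lemma \ref{lem:select} occurs. In particular, Theorem \ref{thm:MM} does not depend on Proposition \ref{prop:ring}. The second moment argument in the proof of part (ii) is modelled on the work of Alon and Peres \cite{AP} on dense dilates.

\begin{proof}[Proof of Theorem \ref{thm:MM}]
(i) We show that each sequence $(x_n)$ in $X\cap\Gamma_p$ has a subsequence lying in a single coset of the stated kind. This is enough, because there are only countably many such cosets. If no finite family covered $X\cap\Gamma_p$, we could choose $x_n$ outside the first $n$ of them.

Pass to a subsequence such that $\mu_{x_n}\to\mu$ and such that, for each $h$, either $\mathbf s_h(x_n)$ is eventually independent of $n$ or its additive order tends to infinity. The vectors $h$ of the first kind form a group $\Lambda$ with $\Lambda=\Z^d\cap\Q\Lambda$. Put $T=T_\Lambda$. By Lemma \ref{lem:smooth}, the measure $\mu$ is $T$-invariant, and it is supported on $X$.

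As $\Lambda$ is finitely generated, all $x_n$ with $n$ large lie in one coset $x+T$, with $x\in\Gamma_p$. For these $n$, the image of $\mu_{x_n}$ in $\T^d/T$ is the uniform measure on the finite orbit of this coset. Hence $\mu(x+T)>0$, and therefore $x+T\subset X$.

(ii) Suppose that the supremum is infinite. Then there are $\alpha_n\in\T^d$ and finite sets $F_n\subset\Gamma_p$ with $\alpha_n+F_n\subset X$ and $\#F_n\to\infty$. Among all such sequences, choose one for which the group
\[
\Lambda=\{h\in\Z^d:\mathbf s_h\text{ is constant on }F_n\text{ for all large }n\}
\]
has maximal rank. The rank is less than $d$, since otherwise $\#F_n$ would be bounded.

Let $h\notin\Q\Lambda$. The fibres of $\mathbf s_h$ on $F_n$ have bounded size. Otherwise we could pass to a subsequence and replace $F_n$ by a large fibre, which would raise the rank. So for each fixed $q_0$, the sequence $\mathbf s_h(y-y')$ has order below $q_0$ for only $O(\#F_n)$ pairs $y,y'\in F_n$.

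Let $\lambda_{n,t}$ be the image under $M^t$ of the uniform measure on $\alpha_n+F_n$. Averaging $t$ over a common period of the points of $F_n$, we get from Lemma \ref{lem:smooth} that
\[
\E_t\,|\widehat{\lambda_{n,t}}(h)|^2=\E_{y,y'\in F_n}\widehat{\mu_{y-y'}}(h)\longrightarrow0.
\]
List $\Z^d\setminus\Q\Lambda$ as $h_1,h_2,\ldots$. By dominated convergence, we can choose $t_n$ such that $\sum_j2^{-j}|\widehat{\lambda_{n,t_n}}(h_j)|^2\to0$. Any weak limit of $(\lambda_{n,t_n})$ is then supported on $X$ and invariant under $T_\Lambda\ne\{0\}$. So $X$ contains a translate of $T_\Lambda$, contrary to the assumption.
\end{proof}

The density statements rest on the following count. Here $\rho$ is the Dickman function. Thus $(\rho(v)+o(1))n$ integers up to $n$ have no prime factor above $n^{1/v}$, and $\rho(v)\to0$ as $v\to\infty$.

\begin{lemma}\label{lem:count}
Suppose that no eigenvalue of $M$ is a root of unity. Fix $N\in\N$ and $C,\ep>0$, and let $\mathcal P_n$ be the set of primes dividing $N\prod_{1\le t\le Cn^\ep}\det(M^t-I)$. Then $\#\mathcal P_n=O(n^{2\ep})$. Moreover, at most $\big(\rho(\tfrac1{3\ep})+o(1)\big)n$ integers up to $n$ have all their prime factors in $\mathcal P_n$.
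\end{lemma}

\begin{proof}
The first claim holds since $\det(M^t-I)$ is a nonzero integer of size $e^{O(t)}$. So only $O(n^{1-\ep})$ integers up to $n$ are divisible by a prime of $\mathcal P_n$ exceeding $n^{3\ep}$. The remaining integers in question have no prime factor above $n^{3\ep}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The assumptions exclude roots of unity as eigenvalues. Fix $\ep>0$. By Theorem \ref{thm:orbits}, there is $C$ such that each periodic point of order $q$ with $\mu_x\notin\mathcal U$ has period $t\le Cq^\ep$. Also $q\mid\det(M^t-I)$. By Lemma \ref{lem:count}, these orders have upper density at most $\rho(1/(3\ep))$. Let $\ep\to0$.
\end{proof}

\section{Rational points in $K(M,A)$ and $K(\beta,A)$}\label{sec:fractal}

In this section we attach a closed invariant subset of a torus to each of our sets, and prove Theorems \ref{thm:segment}, \ref{thm:interior}, \ref{thm:pisot} and \ref{thm:period}.

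For $K=K(M,A)$, choose $N\in\N$ with $NA\subset\Z^d$. Put $V=\R^d$, $\mathcal L=N^{-1}\Z^d$ and $Y=K$, and let $\Phi$ be the identity map.

For $K=K(\beta,A)$ we use the Minkowski embedding, as in the study of periodic $\beta$-expansions \cite{Schmidt}. Let $d$ be the degree of $\beta$, and choose $N\in\N$ with $NA\subset\Z[\beta]$. Write $V=\Q(\beta)\otimes_\Q\R=\R\times V'$, where $V'$ is the product of the other archimedean completions, with the maximum norm. Let $\Phi(x)=(x,x')$ be the embedding of $\Q(\beta)$ in $V$. Put $\mathcal L=\Phi(N^{-1}\Z[\beta])$, and let $M$ be multiplication by $\beta$. Finally let $Y=K\times B$, where $B\subset V'$ is a closed ball about $0$. Since $M$ contracts $V'$, we can take $B$ so large that $MB-a'\subset B$ for all $a\in A$, and that $x'\in B$ for all rational $x$ in $K\cup(K-K)$.

In this second case $\det M$ is the norm of $\beta$, and no eigenvalue is a root of unity. Only one embedding of $\Q(\beta)$ sends $\beta^k$ outside the unit disc, so $\beta^k$ has degree $d$ for all $k\in\N$. Hence $M$ is totally irreducible.

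In both cases $M\mathcal L\subset\mathcal L$ and $MY\subset Y+\Phi(A)\subset Y+\mathcal L$. Identify $V/\mathcal L$ with $\T^d$, and let $\pi:V\to\T^d$ be the projection. Then $X=\pi(Y)$ is closed and $MX\subset X$. Since $Y$ is compact, there is $C_0\in\N$ such that
\begin{equation}\label{eq:fibre}
\#\big(Y\cap\pi^{-1}(x)\big)\le C_0\quad\forall x\in\T^d.
\end{equation}
If $K$ has empty interior, then so does $Y$, and $X\ne\T^d$ by Baire's theorem.

\begin{lemma}\label{lem:segment}
For $K=K(M,A)$ the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $K$ contains a line segment;
\item $X$ contains a translate of a nonzero subtorus;
\item $K$ contains a segment parallel to a nonzero vector of $\Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). Since $M$ is expanding, $X$ contains the projections of arbitrarily long segments. Taking limits of their midpoints and directions, we see that $X$ contains the projection of a line. Its closure is a translate of a nonzero subtorus, which gives (b).

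Assume (b). Then $K+\mathcal L$ contains a line $x+\R w$ with $0\ne w\in\Z^d$. By Baire's theorem, one of the translates of $K$ contains a segment of this line. This gives (c), and (c) trivially implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segment}]
Assume (i). By Lemma \ref{lem:segment}, Theorem \ref{thm:MM} (ii) applies to $X$. Since $\pi(D_p^d)\subset\Gamma_p$, statement (iii) follows from (\ref{eq:fibre}). Clearly (iii) implies (ii).

If (i) fails, then by Lemma \ref{lem:segment} the set $K$ contains a segment $\alpha+[0,c]w$ with $c>0$ and $0\ne w\in\Z^d$. It therefore contains $\alpha+p^{-n}w$ for all large $n$, so (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
If $K$ contains a ball, then $D_p^d\cap K$ is dense in that ball, so finitely many hyperplanes cannot cover it.

If $K$ has empty interior, then $X\ne\T^d$. So the cosets in Theorem \ref{thm:MM} (i) have dimension less than $d$. The preimage of each under $\pi$ is a locally finite union of proper affine subspaces, and only finitely many of these meet the compact set $K$.
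\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pisot}]
If $K=K(\beta,A)$ contains an interval, then $D_p\cap K$ is infinite. Suppose that $K$ has empty interior. Since $X\ne\T^d$ and $M$ is totally irreducible, Theorem \ref{thm:MM} (ii) applies.

In estimating $\#((D_p+\alpha)\cap K)$ we may assume that $\alpha\in K$. If $x\in D_p$ and $\alpha+x\in K$, then $(\alpha,0)+\Phi(x)$ belongs to $Y$, and its projection belongs to $\pi(\alpha,0)+\Gamma_p$. Distinct $x$ give distinct points of $Y$. The uniform bound now follows from (\ref{eq:fibre}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
(i) In both cases $X$ contains no translate of a nonzero periodic subtorus. By Theorem \ref{thm:orbits}, there is $C_1$ such that each periodic point of $X$ of order $q$ has period at most $C_1q^\ep$.

Let $x\in K$ be rational with denominator $u$, and let $(a_i)$ be a coding of $x$. Put $y_0=\Phi(x)$ and $y_t=My_{t-1}-\Phi(a_t)$ for $t\in\N$. Then $y_t\in Y$, and the point $\pi(y_t)=M^t\pi(y_0)$ has order dividing $u$. So for some $j$, the point $\pi(y_j)$ is periodic with period $\tau\le C_1u^\ep$.

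By (\ref{eq:fibre}), two of the points $y_{j+i\tau}$ with $0\le i\le C_0$ coincide. Repeating the block of digits between them gives an eventually periodic coding of $x$, of period at most $C_0C_1u^\ep$.

(ii) If $x$ has a coding of eventual period $t$, then $M^j(M^t-I)\Phi(x)\in\mathcal L$ for some $j$. Hence $u$ divides $N(\det M)^j\det(M^t-I)$. Combine (i) with Lemma \ref{lem:count}, using $N|\det M|$ in place of $N$. We find that $O(n^{2\ep})$ primes up to $n$ occur as denominators, and that the set of denominators has upper density at most $\rho(1/(3\ep))$. Since $\ep>0$ is arbitrary, (ii) follows.
\end{proof}

\end{document}
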